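# Units force equality: a sharp characterisation of virtual double categories of relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasu proved that a fibration with finite products is elementary existential if and only if its virtual double category of relations is a *cartesian* equipment. We remove both cartesianness hypotheses and separate equality from quantification. For an arbitrary monoidal fibration, the existence of units is equivalent to Lawvere equality, and being a double category is equivalent to being elementary existential. Composites alone do not give existential quantification, and we identify the missing condition. We also extend Nasu's recognition theorem to symmetric monoidal virtual equipments, in which composites need not exist.

## 1. Introduction

Let $\mathcal B$ be a category with finite products. A *monoidal fibration* over $\mathcal B$ is a pseudofunctor $E$ from $\mathcal B^{op}$ to monoidal categories and strong monoidal functors. It is *cartesian* if the tensor products are categorical products. We write reindexing as substitution.

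The virtual double category $\mathrm{Bil}(E)$ has tight category $\mathcal B$. Its loose arrows $I\nrightarrow J$ are the objects of $E(I\times J)$. A cell $(\alpha_1,\dots,\alpha_n)\Rightarrow\gamma$ with tight sides $(f,g)$ is an arrow
$$\alpha_1(x_0,x_1)\otimes\cdots\otimes\alpha_n(x_{n-1},x_n)\longrightarrow\gamma(fx_0,gx_n)\quad\text{in }E(I_0\times\dots\times I_n).$$
Cells compose by substitution, tensoring and composition. This construction was proposed in [HN] and developed for cartesian $E$ in [N].

### Previous results

Shulman [S, Theorem 14.4] constructs an equipment from a monoidal fibration with suitable left adjoints and Beck–Chevalley conditions; see also [PS]. These are sufficient conditions. The strongest converses I know are the two main theorems of Nasu [N, §§3–4].

* **(N1)** A cartesian fibration $E$ is elementary existential if and only if $\mathrm{Bil}(E)$ is a cartesian equipment, that is, it has units and composites and both are compatible with finite products.
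* **(N2)** A cartesian equipment arises in this way if and only if it satisfies the Frobenius axiom.

Nasu proves the forward implications for equality and for quantification separately. At the end of his §3 he notes that his converse needs both units and composites to obtain either one.

Related recognition theorems are due to Lawler [L] and, for poset-valued relational doctrines, Dagnino and Pasquali [DP, Proposition 3.12]. Both assume cartesian structure and all composites. Siqueira [Si] treats monoidal hyperdoctrines, but represents them as double functors on spans.

### New results

The terminology is recalled in §2.

**Theorem A.** *Let $E$ be any monoidal fibration, not necessarily cartesian or symmetric.*

1. *$\mathrm{Bil}(E)$ has units if and only if $E$ is elementary.*
2. *$\mathrm{Bil}(E)$ has binary composites that are preserved by restriction if and only if $E$ is existential.*
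3. *$\mathrm{Bil}(E)$ is a double category if and only if $E$ is elementary and existential.*

*The restriction clause in (2) cannot be dropped, even when the fibres are finite Boolean algebras and the composites are compatible with finite products.*

The substance lies in the "only if" directions. Together with (N1), part (3) shows that for cartesian $E$ the compatibility with products is automatic.

**Theorem B.** *Let $\mathbb X$ be a symmetric monoidal virtual equipment whose tight monoidal category is $(\mathcal B,\times,1)$. Then $\mathbb X$ is symmetric monoidally equivalent to $\mathrm{Bil}(E)$, for an elementary symmetric monoidal fibration $E$, if and only if it satisfies the axioms (F1)–(F3) of §4. One can take $E=\mathbb X(-,1)$.*

Axiom (F2) is the Frobenius axiom. The other two hold in every symmetric monoidal equipment, so we obtain a converse to Shulman's construction.

**Corollary C.** *A symmetric monoidal equipment with tight monoidal category $(\mathcal B,\times,1)$ arises from an elementary existential symmetric monoidal fibration if and only if it satisfies the Frobenius axiom.*

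Statement (N2) is the cartesian case of this corollary. Theorem B goes beyond (N2) even in the cartesian case, since it covers logic with equality but without quantifiers. Our statements concern objects; we do not treat the 2-categorical refinements given in [N].

## 2. Conventions

**Virtual double categories** [CS]. A cell with tight sides $f,g$ is *over* $(f,g)$. It is *globular* if both are identities. We write $(\theta_1|\cdots|\theta_n)$ for a row of adjacent cells.

A globular cell $p\Rightarrow c$ is a *composite* of the path $p$ if precomposition with it gives a bijection from cells $(\Gamma,c,\Gamma')\Rightarrow\gamma$ to cells $(\Gamma,p,\Gamma')\Rightarrow\gamma$, for all paths $\Gamma,\Gamma'$. When restrictions $\gamma[f,g]$ exist, as they do in $\mathrm{Bil}(E)$, it suffices to test globular cells.

A *unit* is a composite $\eta:()\Rightarrow\delta_I$ of an empty path. Units give cells $\delta_u$ over $(u,u)$ and unitors $\lambda_\alpha:(\delta,\alpha)\Rightarrow\alpha$ and $\rho_\alpha:(\alpha,\delta)\Rightarrow\alpha$. For $\theta:p\Rightarrow\gamma$, let $\theta^+:(\delta,p)\Rightarrow\gamma$ be the unique cell that gives $\theta$ on inserting $\eta$.

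A *double category* has units and binary composites. A *virtual equipment* has units and restrictions. An *equipment* is both. Put $f_*=\delta[f,1]$ and $f^*=\delta[1,f]$, and write loose composition in diagrammatic order. We use these standard facts from [CS, §7] and [S, §§4–6].

* In a virtual equipment, the canonical cell $(f_*,\alpha,g^*)\Rightarrow\alpha[f,g]$ is a composite.
* Unit-preserving functors between virtual equipments preserve cartesian cells.
* Double functors between equipments also preserve opcartesian cells.

**Fibrations.** In §§3–4 we assume that the fibres are strict monoidal, and that reindexing is strictly functorial and strictly monoidal. This loses no generality: replace $E(I)$ by the category of cartesian sections over $\mathcal B/I$, and then pass to lists of objects.

For $d:A\to A'$, an arrow $\alpha\to\beta[d]$ is *universal over $d$* if it induces bijections $E(A')(\beta,\gamma)\cong E(A)(\alpha,\gamma[d])$ for all $\gamma$. We call $E$ *elementary* if the following hold for all maps $d=J\times\Delta:J\times I\to J\times I\times I$.

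* Every object admits a universal arrow over $d$.
* (Beck–Chevalley) Universal arrows remain universal after substitution along any $J'\to J$.
* (Frobenius reciprocity) If $u$ is universal, so are $\varphi[d]\otimes u$ and $u\otimes\varphi[d]$.

We call $E$ *existential* if the same holds for all projections $d:J\times I\to J$. For cartesian $E$ these are the definitions of [N].

A *sum over $x$* is an arrow $\theta(l,x)\to c(l)$ that is universal over the projection, and remains so after any substitution for $l$ followed by tensoring on both sides with objects independent of $x$. Thus $E$ is existential exactly when all sums exist. We shall use the following observation.

**(S1)** *A binary cell $\alpha(j,x)\otimes\beta(x,k)\to c(j,k)$ that is a sum over $x$ is a composite, and so are all its restrictions.*

Indeed, the contexts $\Gamma,\Gamma'$ only add variables and tensor factors that do not involve $x$, and restriction is substitution for $(j,k)$.

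## 3. Proof of Theorem A

A unit is tested only against targets that depend on the two ends of a path. Equality must be tested against targets that depend on all variables. We close this gap by using transport. Transport was used to characterise elementary cartesian fibrations in [EPR]; the argument below needs no products in the fibres.

**Lemma 1.** *For $\delta\in E(I\times I)$ and $r:\mathbf 1\to\delta(x,x)$, the following are equivalent.*

(a) *$(\delta,r)$ is a unit on $I$ in $\mathrm{Bil}(E)$.*

(b) *For all $f:L\to I$ and $\varphi,\psi,\gamma\in E(L\times I)$, substituting $y=fl$ and inserting $r$ gives a bijection*
$$\mathrm{Hom}\big(\varphi(l,y)\otimes\delta(fl,y)\otimes\psi(l,y),\ \gamma(l,y)\big)\cong\mathrm{Hom}\big(\varphi(l,fl)\otimes\psi(l,fl),\ \gamma(l,fl)\big).$$

(c) *Condition (b) holds for all projections $f:J\times I\to I$.*

*Proof.* Clearly (b) implies (c). For (c)⇒(a), let $J$ be the product of the other objects on the path, and let $\varphi,\psi$ be the tensor products of the two contexts. Now assume (a).

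*Step 1: transport.* For $\gamma\in E(L\times I)$, the unit property gives a unique arrow
$$t_\gamma(l,x,y):\gamma(l,x)\otimes\delta(x,y)\to\gamma(l,y)\quad\text{with}\quad t_\gamma(l,x,x)\circ(\gamma\otimes r)=\mathrm{id}.$$
The uniqueness in the unit property yields three identities. In each, the two sides agree after setting $y=x$ and inserting $r$.

1. For $h:\beta\to\gamma$ in $E(L\times I)$, we have $h(l,y)\circ t_\beta=t_\gamma\circ(h(l,x)\otimes\delta)$.
2. For $\beta(l,x)=\alpha(l)\otimes\delta(fl,x)$, we have $t_\beta=\alpha(l)\otimes t_\delta(fl,x,y)$.
3. $t_\delta(x,x,y)\circ(r\otimes\delta(x,y))=\mathrm{id}_{\delta(x,y)}$.

Take $\beta$ as in (2). For $h:\alpha(l)\otimes\delta(fl,y)\to\gamma(l,y)$ and $k:\alpha(l)\to\gamma(l,fl)$, put
$$h^\flat=h(l,fl)\circ(\alpha\otimes r),\qquad k^\sharp=t_\gamma(l,fl,y)\circ(k\otimes\delta(fl,y)).$$
Then $(k^\sharp)^\flat=k$ by the definition of $t_\gamma$. By (1), (2) and (3) in turn,
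$$(h^\flat)^\sharp=h\circ t_\beta(l,fl,y)\circ(\alpha\otimes r\otimes\delta)=h\circ\big(\alpha\otimes(t_\delta(fl,fl,y)\circ(r\otimes\delta))\big)=h.$$
This proves (b) when $\psi=\mathbf 1$ and $\varphi$ is independent of $y$.

*Step 2: symmetry.* The arrow $r$ is universal over $\Delta$, and the swap of $I\times I$ fixes $\Delta$. Hence there is an isomorphism $\delta(x,y)\cong\delta(y,x)$ compatible with $r$. We use it freely from now on.

*Step 3: arbitrary $\varphi$.* Apply Step 1 to the projection $L\times I\to I$. It shows that $\varphi\otimes r$ is universal over $L\times\Delta$, with target $\varphi(l,x)\otimes\delta(x,y)$. Swapping $x,y$ and using Step 2, the same arrow is universal with target $\varphi(l,y)\otimes\delta(x,y)$. So these two objects are isomorphic, compatibly with $\varphi\otimes r$.

Substituting $x=fl$ gives
$$\varphi(l,fl)\otimes\delta(fl,y)\cong\varphi(l,y)\otimes\delta(fl,y),$$
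compatibly with $\varphi\otimes r$ at $y=fl$. By Step 1, (b) holds whenever $\psi=\mathbf 1$.

*Step 4: both sides.* Let $E^{rev}$ be $E$ with the reversed tensor product. Swapping arguments identifies $\mathrm{Bil}(E^{rev})$ with the loose opposite of $\mathrm{Bil}(E)$. So Steps 1–3, applied to $E^{rev}$, prove (b) whenever $\varphi=\mathbf 1$.

Uniqueness of universal arrows now gives $\delta(fl,y)\otimes\psi\cong\psi\otimes\delta(fl,y)$, compatibly with $r$. Thus (b) for $(\varphi,\psi)$ follows from (b) for $(\varphi\otimes\psi,\mathbf 1)$. ∎

**Proof of (1).** If $E$ is elementary, let $r:\mathbf 1\to\delta(x,x)$ be universal over $\Delta$. Beck–Chevalley along $J\to1$ and Frobenius reciprocity give Lemma 1(c).

Conversely, Lemma 1(c) makes $\alpha(j,x)\otimes r$ universal over $J\times\Delta$, with target $\alpha(j,x)\otimes\delta(x,y)$. Substituting for $j$, or tensoring on either side, gives another instance of (c). So $E$ is elementary. ∎

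**Proof of (2).** If $E$ is existential, use (S1). Conversely, regard $\alpha\in E(J\times I)$ as a loose arrow $J\nrightarrow I$ and compose it with $\mathbf 1:I\nrightarrow1$. The composite is an arrow $u:\alpha(j,x)\to c(j)$ that is universal over the projection. Preservation by restriction gives Beck–Chevalley for all projections.

Regard $\psi\in E(J)$ as a loose arrow $1\nrightarrow J$ and use it as a right context. This shows that $u(j,x)\otimes\psi(j')$ is universal over the projection forgetting $x$. Beck–Chevalley lets us substitute $j'=j$, which gives Frobenius reciprocity on the right. The same argument in $E^{rev}$ gives it on the left. ∎

**Proof of (3).** By (1) and (2), it suffices to show that restriction preserves composites when units exist. Let $(\alpha,\beta)\Rightarrow c$ be a composite. Then
$$(f_*,\alpha,\beta,g^*)\Rightarrow(f_*,c,g^*)\Rightarrow c[f,g]$$
is a composite. It factors as the row of composites $(f_*,\alpha,\beta,g^*)\Rightarrow(\alpha[f,1],\beta[1,g])$ followed by the restricted cell. So the restricted cell is a composite. ∎

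**The counterexample.** Let $\mathcal B=\mathbf{FinSet}^{op}$, so that products are disjoint unions. Let $E(S)$ be the Boolean algebra of all sets of simple graphs on the vertex set $S$. A function $u:S\to S'$ pulls back a graph $G$ on $S'$, by declaring $a\sim b$ when $ua\sim ub$. Reindexing sends $\varphi\in E(S)$ to $\{G:u^{-1}G\in\varphi\}$. This defines a cartesian fibration.

For $\alpha\in E(I+J)$ and $\beta\in E(J+K)$, put
$$c=\{G|_{I+K}\ :\ G\text{ a graph on }I+J+K,\ \ G|_{I+J}\in\alpha,\ \ G|_{J+K}\in\beta\}.$$
Suppose $H$ is a graph on $M+I+K$ with $H|_{I+K}\in c$, witnessed by $G$. The union of their edges is a graph on $M+I+J+K$ that restricts to both $G$ and $H$. Hence any entailment from $(\Gamma,\alpha,\beta,\Gamma')$ to $\gamma$ gives one from $(\Gamma,c,\Gamma')$ to $\gamma$. The converse is immediate, so $c$ is the composite $\alpha\beta$.

Gluing two witnesses in the same way gives $(\alpha\times\alpha')(\beta\times\beta')=\alpha\beta\times\alpha'\beta'$. Also $\top\top=\top$. So composites are compatible with finite products.

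Now let $\alpha\in E(\{x,y,z\})$ say that $x$ is adjacent to $y$ but not to $z$. The left adjoint forgetting $x$ sends $\alpha$ to $\top$. After substituting $z=y$, however, $\alpha$ becomes empty, and so does its image under the left adjoint. Since $\top\ne\varnothing$ in $E(\{y\})$, Beck–Chevalley fails. This completes the proof of Theorem A. ∎

## 4. The axioms and their necessity

A *symmetric monoidal virtual equipment* is a symmetric pseudomonoid $(\mathbb X,\boxtimes,1)$ in the 2-category of virtual equipments, unit-preserving functors and tight transformations. We always assume that its tight part is $(\mathcal B,\times,1)$, and we suppress associativity and unit constraints.

Write $A\boxtimes\alpha$ for $\delta_A\boxtimes\alpha$. Then $A\boxtimes-$ is a unit-preserving endofunctor, and each $u:A\to A'$ gives a tight transformation $\delta_u\boxtimes-$. Call a composite *stable* if every $A\boxtimes-$ preserves it. By symmetry, every $-\boxtimes A$ then preserves it too.

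A commutative square $as=bt$ has a canonical cell $(s^*,t_*)\Rightarrow\delta[a,b]$. It is induced by the cells $s^*\Rightarrow\delta$ over $(a,as)$ and $t_*\Rightarrow\delta$ over $(bt,b)$, followed by $\lambda_\delta$. In an equipment it is the Beck–Chevalley cell $s^*t_*\Rightarrow a_*b^*$.

* **(F1) Interchange.** For $\alpha:I\nrightarrow J$ and $\beta:K\nrightarrow L$, the cell $\rho_\alpha\boxtimes\lambda_\beta:(\alpha\boxtimes K,\,J\boxtimes\beta)\Rightarrow\alpha\boxtimes\beta$ is a stable composite. By symmetry, so is $\lambda_\alpha\boxtimes\rho_\beta$.
* **(F2) Frobenius.** For each $I$, the canonical cells from $(\Delta^*,\Delta_*)$ to $\delta[I\times\Delta,\Delta\times I]$ and to $\delta[\Delta\times I,I\times\Delta]$ are stable composites.
* **(F3) Transposes.** For $\varphi:I\times J\nrightarrow1$ and $\alpha:I\nrightarrow J$, the following paths have stable composites:
$$\big(\pi_1^*,\ (\varphi\boxtimes J)[I\times\Delta,1]\big):I\nrightarrow I\times J\nrightarrow J,$$
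$$\big((\alpha\boxtimes J)[1,\Delta],\ !_*\big):I\times J\nrightarrow J\nrightarrow1.$$

**Proof of necessity in Theorem B.** Let $E$ be elementary and symmetric. Define $(\alpha\boxtimes\beta)(i,k;j,l)=\alpha(i,j)\otimes\beta(k,l)$, and tensor cells after shuffling their inputs. Symmetric monoidal coherence gives the pseudomonoid axioms. Two applications of Lemma 1(b) show that $\delta_I\boxtimes\delta_J$ satisfies Lemma 1(c), so $\boxtimes$ preserves units. Also $\mathbf 1$ is a unit on the terminal object.

We need two more facts about sums.

**(S2)** *The tensor product of a sum over $x$ and a sum over a different variable $x'$ is a sum over $(x,x')$.* This follows by applying the two universal properties in succession.

**(S3)** *An arrow $u:\theta(l,x)\otimes\delta(fl,x)\to c(l)$ is a sum if $u(l,fl)\circ(\theta\otimes r)$ is invertible. Such a $u$ always exists, with $c(l)=\theta(l,fl)$.* Existence and universality follow from Lemma 1(b), and the hypothesis survives substitution and tensoring.

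By (S3), the unitors are sums. For a binary cell $\kappa$ we have $A\boxtimes\kappa=\lambda_{\delta_A}\boxtimes\kappa$. So by (S1) and (S2), every binary cell that is a sum is a stable composite. In particular (F1) holds.

The paths in (F3) require a sum of $\delta(i,i')\otimes\varphi(i',j')\otimes\delta(j',j)$ over $(i',j')$, and a sum of $\alpha(i,j')\otimes\delta(j,j')$ over $j'$. Both exist by (S3).

The first cell in (F2) is an arrow
$$\delta(x,w)\otimes\delta(y,w)\otimes\delta(w,x')\otimes\delta(w,y')\to\delta(x,x')\otimes\delta(y,x')\otimes\delta(y,y')$$
that carries $r^{\otimes4}$ to $r^{\otimes3}$ when all variables are identified. Setting $w=x$ and inserting $r$ gives an arrow
$$\delta(y,x)\otimes\delta(x,x')\otimes\delta(x,y')\to\delta(x,x')\otimes\delta(y,x')\otimes\delta(y,y')$$
that is compatible with $r^{\otimes3}$. On both sides $r^{\otimes 3}$ is universal over the diagonal $I\to I^4$, by three applications of Lemma 1(b). So this arrow is invertible and (S3) applies. The second cell is handled in the same way. ∎

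## 5. An enveloping equipment

To prove sufficiency, we first embed $\mathbb X$ in an equipment by localising the path construction of [DPP]. We pass to a larger universe if necessary.

**Lemma 2.** *There is an equipment $\mathbb D$ with tight category $\mathcal B$ that contains $\mathbb X$ as a full virtual double subcategory. The inclusion preserves units, restrictions and stable composites, and every loose arrow of $\mathbb D$ is a composite of arrows of $\mathbb X$. The functors $A\boxtimes-$ and $-\boxtimes A$ extend to double functors on $\mathbb D$. Their constraints and the transformations $\delta_u\boxtimes-$ and $-\boxtimes\delta_u$ extend as well.*

*Proof.* Let $P$ be the category whose objects are nonempty paths and whose arrows are rows of cells. It is fibred over $\mathcal B\times\mathcal B$, where $p[f,g]$ is obtained by restricting the two ends of $p$.

Let $W$ consist of the vertical arrows $w:p\Rightarrow q$ such that precomposition with $(\mathrm{id}_\Gamma|A\boxtimes w|\mathrm{id}_{\Gamma'})$ is bijective on cells into any loose arrow, for all $A,\Gamma,\Gamma'$. This class contains the vertical isomorphisms and the stable composites. It also contains the unit insertions $p\Rightarrow(\delta,p)$ and $p\Rightarrow(p,\delta)$. It has the two-out-of-three property, and it is closed under concatenation and under $A\boxtimes-$ and $-\boxtimes A$.

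We claim that $W$ is closed under restriction. The canonical row $e_p:(f_*,p,g^*)\Rightarrow p[f,g]$ lies in $W$, since $A\boxtimes-$ preserves units and restrictions. Let $n_p:p[f,g]\Rightarrow(f_*,p,g^*)$ be the cartesian row flanked by the nullary cells into $f_*$ and $g^*$. Then $e_pn_p=\mathrm{id}$, so $n_p\in W$. The claim follows by two-out-of-three from
$$n_q\circ w[f,g]=(\mathrm{id}|w|\mathrm{id})\circ n_p.$$

So $(I,J)\mapsto P(I,J)[W^{-1}]$ is an indexed category. Let $\mathbb D_1\to\mathcal B\times\mathcal B$ be its Grothendieck construction. A functor out of a Grothendieck construction is a compatible family of functors on the fibres and natural transformations between them. Hence $\mathbb D_1=P[W^{-1}]$. Localisation of categories commutes with finite products. So the same argument shows that $\mathbb D_1\times_{\mathcal B}\mathbb D_1$ is the localisation of $P\times_{\mathcal B}P$ at $W\times W$, and likewise for triples.

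Concatenation therefore descends to a strictly associative composition. The unit insertions are natural and have become invertible. They satisfy the triangle axiom, since both routes insert $\eta$ between two paths. This defines a double category $\mathbb D$, which is an equipment because $\mathbb D_1$ is fibred over $\mathcal B\times\mathcal B$. The listed functors and transformations act entrywise on $P$, and they descend.

Finally, for a single loose arrow $\gamma:I\nrightarrow J$, the representable presheaf $P(I,J)(-,\gamma)$ inverts $W$. By the Yoneda lemma, the induced presheaf on the localisation is still represented by $\gamma$. Thus localisation does not change globular cells into $\gamma$. Restrictions and units extend this to arbitrary tight sides and to nullary cells. ∎

### Types of cells

A cell $\theta:p\Rightarrow q$ over $(f,g)$ in $\mathbb D$ has four globular mates. We say that it has a given *type* if the corresponding mate is invertible.

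| Type | Mate |
|---|---|
| $(+,+)$ | $p\,g_*\Rightarrow f_*q$ |
| $(-,-)$ | $f^*p\Rightarrow q\,g^*$ |
| $(-,+)$, that is, opcartesian | $f^*p\,g_*\Rightarrow q$ |
| $(+,-)$, that is, cartesian | $p\Rightarrow f_*q\,g^*$ |

The calculus of mates gives the following rules, which extend the sandwich lemma of [HN].

* Each type is closed under vertical composition.
* If $\theta$ has type $(s,t)$ and $\theta'$ has type $(t,s')$, then $(\theta|\theta')$ has type $(s,s')$. Its mate is the composite of the two whiskered mates.
* The sign at an identity side is irrelevant.
* If $va=bu$, the induced cell $a_*\Rightarrow b_*$ over $(u,v)$ has type $(+,+)$.

Cells of type $(+,+)$ are Paré's commuter cells, which also appear in [Si].

## 6. Proof of sufficiency

Assume (F1)–(F3), and work in $\mathbb D$.

**Lemma 3.** *For $u:A\to A'$ and $p:I\nrightarrow J$, the cells $\delta_u\boxtimes p$ and $p\boxtimes\delta_u$ have types $(+,+)$ and $(-,-)$.*

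*Proof.* By symmetry and horizontal composition, it suffices to treat $\delta_u\boxtimes\alpha$ with $\alpha$ in $\mathbb X$. Factor $\delta_u$ as the opcartesian cell $o:\delta_A\Rightarrow u_*$ over $(1,u)$ followed by the cartesian cell $o':u_*\Rightarrow\delta_{A'}$ over $(u,1)$.

The cell $o'\boxtimes\alpha$ is cartesian with identity right side. By (F1) and naturality of the unitors, $o\boxtimes\alpha$ is isomorphic to $(\mathrm{id}_{A\boxtimes\alpha}|o\boxtimes J)$, which is opcartesian with identity left side. So both factors have type $(+,+)$. Factoring through $u^*$ gives type $(-,-)$ in the same way. ∎

### Transposition

Put $\iota_J={!}^*\Delta_*:1\nrightarrow J\times J$ and $\varepsilon_J=\Delta^*\,{!}_*:J\times J\nrightarrow1$. Let $\mathbb D^\flat$ be the category whose objects over $(I,J)$ are the loose arrows $I\times J\nrightarrow1$, and whose arrows over $(f,g)$ are the cells over $(f\times g,1)$. Define
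$$T\varphi=(I\boxtimes\iota_J)(\varphi\boxtimes J),\qquad S\alpha=(\alpha\boxtimes J)\,\varepsilon_J.$$
The next proof adapts the self-duality argument of [WW] and [HN].

**Lemma 4.** *$T:\mathbb D^\flat\to\mathbb D_1$ and $S$ are mutually inverse equivalences over $\mathcal B\times\mathcal B$. Up to isomorphism, they carry loose arrows of $\mathbb X$ to loose arrows of $\mathbb X$.*

*Proof.* By (F2),
$$(\iota\boxtimes J)(J\boxtimes\varepsilon)\cong\pi_2^*(\Delta\times J)_*(J\times\Delta)^*\pi_{1*}\cong\pi_2^*\Delta^*\Delta_*\pi_{1*}\cong\delta_J.$$
Likewise $(J\boxtimes\iota)(\varepsilon\boxtimes J)\cong\delta_J$.

Let $p:I\nrightarrow J$. Lemma 3 gives $(p\boxtimes A)(J\boxtimes e)\cong(I\boxtimes e)(p\boxtimes A')$ whenever $e:A\nrightarrow A'$ is a companion or a conjoint. The same therefore holds for $e=\iota$ and $e=\varepsilon$. Hence
$$ST\varphi\cong(I\boxtimes\iota\boxtimes J)(\varphi\boxtimes J\boxtimes J)\,\varepsilon\cong(I\boxtimes\iota\boxtimes J)(I\boxtimes J\boxtimes\varepsilon)\,\varphi\cong\varphi,$$
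$$TS\alpha\cong(I\boxtimes\iota)(\alpha\boxtimes J\boxtimes J)(\varepsilon\boxtimes J)\cong\alpha\,(J\boxtimes\iota)(\varepsilon\boxtimes J)\cong\alpha.$$

For functoriality and naturality, consider the equipment $\mathbb D^{\mathcal C}$ whose objects are functors $\mathcal C\to\mathcal B$ and whose loose arrows are functors $\mathcal C\to\mathbb D_1$. Composites, companions, conjoints and tensors with objects are computed pointwise there. Each isomorphism above is built from specified mates and constraint cells. These exist in $\mathbb D^{\mathcal C}$ and are invertible because their components are. Taking $\mathcal C=\mathbb D^\flat$ and $\mathcal C=\mathbb D_1$, with the tautological loose arrow, gives the required functors and natural isomorphisms.

The last assertion is (F3). ∎

From now on we choose $T\varphi$ in $\mathbb X$ whenever $\varphi$ is in $\mathbb X$.

### Predicates as diagonal relations

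For $\psi:A\nrightarrow1$ and $g:A\to J$, put
$$\lceil\psi,g\rceil=(\psi\boxtimes J)[\langle1,g\rangle,1]\cong\langle1,g\rangle_*(\psi\boxtimes J):A\nrightarrow J,\qquad\lceil\psi\rceil=\lceil\psi,1_A\rceil.$$
In $\mathrm{Bil}(E)$, the first of these would be $\psi(a)\otimes\delta(ga,j)$.

Suppose $h:\psi\Rightarrow\psi'$ lies over $(u,1)$ and $vg=g'u$. Then $h\boxtimes\delta_v$ restricts to a cell $\lceil h,v\rceil:\lceil\psi,g\rceil\Rightarrow\lceil\psi',g'\rceil$ over $(u,v)$, functorially. This cell is isomorphic to $(\sigma|h\boxtimes\delta_v)$, where $\sigma:\langle1,g\rangle_*\Rightarrow\langle1,g'\rangle_*$ is the induced cell over $(u,u\times v)$. Write $\lceil h\rceil=\lceil h,u\rceil$.

By Lemma 3, $\lceil\mathrm{id},v\rceil$ has type $(+,+)$. Its left side is an identity, so it is opcartesian. Since $T\varphi\cong\pi_1^*\lceil\varphi,\pi_2\rceil$, we obtain opcartesian cells
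$$c_\varphi:\lceil\varphi\rceil\Rightarrow\lceil\varphi,\pi_2\rceil\Rightarrow T\varphi\quad\text{over }(\pi_1,\pi_2),$$
natural in $\varphi\in\mathbb D^\flat$.

For $a:A\to I$ and $b:A\to J$, write $\varphi(a,b)=\varphi[\langle a,b\rangle,1]$. Let $c_\varphi(a,b):\lceil\varphi(a,b)\rceil\Rightarrow T\varphi$ be $c_\varphi$ precomposed with the image under $\lceil-\rceil$ of the cartesian cell.

**Lemma 5.** *The map $h\mapsto c_\varphi\circ\lceil h\rceil$ is a bijection from cells $\psi\Rightarrow\varphi$ over $(\langle a,b\rangle,1)$ to cells $\lceil\psi\rceil\Rightarrow T\varphi$ over $(a,b)$.*

*Proof.* Let $o:\psi\Rightarrow\Delta^*\psi$ be opcartesian over $(\Delta,1)$. Each $h$ factors uniquely as $h'\circ o$, with $h'$ an arrow of $\mathbb D^\flat$ over $(a,b)$. By naturality,
$$c_\varphi\circ\lceil h\rceil=Th'\circ c_{\Delta^*\psi}\circ\lceil o\rceil.$$
Since $T$ is fully faithful, it suffices to show that the globular cell $c_{\Delta^*\psi}\circ\lceil o\rceil$ is invertible.

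This cell is $\lceil o,1_A\rceil:\lceil\psi\rceil\Rightarrow\lceil\Delta^*\psi,\pi_2\rceil$ followed by an opcartesian cell. We have $\lceil o,1_A\rceil\cong(\sigma|o\boxtimes A)$, where $\sigma:\Delta_*\Rightarrow(A\times\Delta)_*$ lies over $(\Delta,\Delta\times A)$. By (F2), $\sigma$ has type $(-,-)$. The cell $o\boxtimes A$ has type $(-,+)$. So the whole cell is opcartesian, and being globular it is invertible. ∎

**Lemma 6.** *Let $\varphi_i:I_{i-1}\times I_i\nrightarrow1$ be in $\mathbb X$ for $1\le i\le n$, and let $x_i$ be the projections of $I_0\times\dots\times I_n$. Then the row*
$$R=\big(c_{\varphi_1}(x_0,x_1)\,|\cdots|\,c_{\varphi_n}(x_{n-1},x_n)\big)$$
*is opcartesian.*

*Proof.* Let $\varphi:C\nrightarrow1$ be in $\mathbb X$, and let $\pi:M\times C\to C$ be the projection. Both $\lceil\varphi[\pi,1]\rceil$ and $M\boxtimes\lceil\varphi\rceil$ are restrictions of $\varphi\boxtimes M\boxtimes C$ along the map $(m,c)\mapsto(c,m,c)$ on the left. Their cells to $\lceil\varphi\rceil$ are both induced by $\varphi\boxtimes\delta_!\boxtimes C$. So the $i$th entry of $R$ can be identified with $\delta_!\boxtimes c_{\varphi_i}\boxtimes\delta_!$, where the maps $!$ delete the unused factors.

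We argue by induction on $n$, the case $n=1$ being known. Let $R'$ be the row for $\varphi_2,\dots,\varphi_n$, with target $q$. Then
$$R=\big(c_{\varphi_1}\,\big|\,\delta_!\boxtimes q\big)\circ\big(\lceil\varphi_1\rceil\boxtimes\delta_!\,\big|\,I_0\boxtimes R'\big).$$
Here the first $!$ deletes $I_0$, and the second deletes $I_2\times\dots\times I_n$.

By Lemma 3, the entries of the left factor have types $(-,+)$ and $(+,+)$. By Lemma 3 and induction, those of the right factor have types $(-,-)$ and $(-,+)$. Both factors are therefore opcartesian. ∎

### The fibration

The loose arrows $A\nrightarrow1$ of $\mathbb X$ and their unary cells form a symmetric monoidal category fibred over $(\mathcal B,\times)$. Its tensor product preserves cartesian arrows. By the standard correspondence [S, Theorem 12.7], $E(A)=\mathbb X(A,1)$ is a symmetric monoidal fibration, with
$$\varphi\otimes\psi=(\varphi\boxtimes\psi)[\Delta,1],\qquad\mathbf 1=\delta_1[!,1].$$

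**Lemma 7.** *There are isomorphisms $m:\lceil\varphi\rceil\lceil\psi\rceil\cong\lceil\varphi\otimes\psi\rceil$ and $\delta_A\cong\lceil\mathbf 1\rceil$ that make $\lceil-\rceil:E(A)\to\mathbb D(A,A)$ strong monoidal. They are natural with respect to arrows over any $u:A\to A'$.*

*Proof.* Let $k_\varphi:\lceil\varphi\rceil\Rightarrow\varphi\boxtimes A$ be the defining cartesian cell over $(\Delta,1)$. Put
$$K_{\varphi,\psi}=(\rho_\varphi\boxtimes k_\psi^+)\circ(k_\varphi|\mathrm{id}):\ (\lceil\varphi\rceil,\lceil\psi\rceil)\Rightarrow\varphi\boxtimes\psi\boxtimes A.$$
This is the cartesian cell $(k_\varphi|\mathrm{id})$, followed by an interchange cell that is invertible by (F1), followed by the cartesian cell $\varphi\boxtimes k_\psi$. So $K_{\varphi,\psi}$ is cartesian in $\mathbb D$, with the triple diagonal as its left side.

The arrow $\lceil\varphi\otimes\psi\rceil$ is a restriction of the same arrow along the same map. Let $m$ be the comparison. Similarly, $\lceil\mathbf 1\rceil$ is a restriction of $\delta_1\boxtimes\delta_A$ along identities, which gives the unit isomorphism. All the cells used are natural, so the comparisons are natural too.

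For associativity, compose the two bracketings with the cartesian cell to $\varphi\boxtimes\psi\boxtimes\chi\boxtimes A$. Let $\rho^2_\varphi:(\varphi,\delta_1,\delta_1)\Rightarrow\varphi$ absorb both units. By functoriality of $\boxtimes$, each result has the form
$$(\rho^2_\varphi\boxtimes\zeta)\circ(k_\varphi|\mathrm{id}|\mathrm{id}).$$
For the right bracketing, $\zeta=K_{\psi,\chi}^+$. For the left bracketing, $\zeta=(\rho_\psi\boxtimes k_\chi^+)\circ(k_\psi^+|\mathrm{id})$. Both give $K_{\psi,\chi}$ on inserting $\eta$, so they are equal.

Finally, compose with the cartesian cell $\mathbf 1\Rightarrow\delta_1$ and identify $\lceil\mathbf 1\rceil$ with $\delta_A$. Then $K_{\mathbf 1,\psi}$ becomes $k_\psi\circ\lambda$, and $K_{\varphi,\mathbf 1}$ becomes $k_\varphi\circ\rho$. These are the unit laws. ∎

We also write $m$ for the resulting $n$-ary comparisons, for all $n\ge0$.

### The equivalence

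Define $T:\mathrm{Bil}(E)\to\mathbb X$ to be the identity on $\mathcal B$ and $\varphi\mapsto T\varphi$ on loose arrows. For a cell $h:\bigotimes_i\varphi_i(x_{i-1},x_i)\to\gamma(fx_0,gx_n)$, let $Th$ be the unique cell over $(f,g)$ with
$$Th\circ R=c_\gamma(fx_0,gx_n)\circ\lceil h\rceil\circ m.\tag{$*$}$$
Here $R$ is the row of Lemma 6, or the identity of $\delta_{I_0}$ when $n=0$. By Lemmas 5, 6 and 7 and the fullness in Lemma 2, the map $h\mapsto Th$ is a bijection on cells with a given boundary. It clearly preserves identities.

Let $a=(a_i:A\to I_i)_i$ be any family of tight arrows. Naturality of $m$ turns $(*)$ into
$$Th\circ\big(c_{\varphi_1}(a_0,a_1)|\cdots|c_{\varphi_n}(a_{n-1},a_n)\big)=c_\gamma(fa_0,ga_n)\circ\lceil h(a)\rceil\circ m.\tag{$**$}$$
For $n=0$, the row is read as $\delta_{a_0}$.

Consider a composite $h\circ(h_1|\cdots|h_n)$ in $\mathrm{Bil}(E)$. Let $h'$ and $h'_i$ be the reindexings of these cells to the product of all objects on the top path. The composite is then the arrow $h'\circ\bigotimes_i h'_i$. Apply $(**)$ to each $h_i$, then to $h$, and then use Lemma 7. Omitting the arguments of $c_\gamma$, we get
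$$\begin{aligned}Th\circ(Th_1|\cdots|Th_n)\circ R&=c_\gamma\circ\lceil h'\rceil\circ m\circ\big(\lceil h_1'\rceil\circ m\,|\cdots|\,\lceil h_n'\rceil\circ m\big)\\&=c_\gamma\circ\big\lceil h'\circ\textstyle\bigotimes_ih_i'\big\rceil\circ m.\end{aligned}$$
This is the defining equation for the image of the composite, so $T$ is a functor.

By Lemma 4, $T$ is essentially surjective on loose arrows. It is also the identity on the tight category and bijective on cells, so it is an equivalence [N, §2.3]. In particular $\mathrm{Bil}(E)$ has units, and Theorem A(1) shows that $E$ is elementary.

It remains to make $T$ symmetric monoidal. For $\varphi\in E(A)$ and $\varphi'\in E(A')$, both $\lceil\varphi\rceil\boxtimes\lceil\varphi'\rceil$ and $\lceil\varphi\boxtimes\varphi'\rceil$ are restrictions of $\varphi\boxtimes\varphi'\boxtimes A\boxtimes A'$ along the diagonal. The resulting comparisons are natural. They are associative, unital and symmetric, because they are restrictions of permutation isomorphisms. We treat them as identifications. The formula for $K$ shows that $K_{\varphi,\psi}\boxtimes K_{\varphi',\psi'}$ equals $K_{\varphi\boxtimes\varphi',\psi\boxtimes\psi'}$ up to a permutation of factors. So $m\boxtimes m$ is identified with $m$.

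For $\beta:K\nrightarrow L$ in $\mathbb X$, axiom (F1) gives $c_\varphi\boxtimes\beta\cong(c_\varphi\boxtimes K\,|\,\delta_{\pi_2}\boxtimes\beta)$, which is opcartesian by Lemma 3. By symmetry and vertical composition, $c_\varphi\boxtimes c_{\varphi'}$ is opcartesian. Hence, with the tensor product of $\mathrm{Bil}(E)$ on the left, there is a unique globular isomorphism
$$\tau:T(\varphi\boxtimes\varphi')\cong T\varphi\boxtimes T\varphi'\quad\text{with}\quad\tau\circ c_{\varphi\boxtimes\varphi'}=c_\varphi\boxtimes c_{\varphi'}.$$
The cell $c_{\delta_1}$ gives the unit constraint.

For $n$-ary cells $h$ and $h'$, both $(Th\boxtimes Th')\circ(\tau|\cdots|\tau)$ and $\tau\circ T(h\boxtimes h')$ become $(c\circ\lceil h\rceil\circ m)\boxtimes(c\circ\lceil h'\rceil\circ m)$ after precomposition with $R$. So $\tau$ is natural. After precomposition with the opcartesian cell $c$, its associativity, unit and symmetry equations become those of the comparisons for $\lceil-\rceil$. Thus $T$ is a symmetric monoidal equivalence, and Theorem B is proved. ∎

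**Proof of Corollary C.** In a symmetric monoidal equipment, all composites exist and are preserved by $\boxtimes$. So (F1) and (F3) hold, and (F2) is the usual Frobenius axiom. If it holds, Theorem B provides $E$, and $E$ is existential by Theorem A(3).

Conversely, let $E$ be elementary, existential and symmetric. Then $\mathrm{Bil}(E)$ is an equipment by Theorem A(3), its tensor product preserves composites by (S1) and (S2), and it satisfies (F2) by §4. ∎

If $\boxtimes$ is the cartesian product of $\mathbb X$, then $\otimes$ is the product in $\mathbb X(A,1)$. So Theorem B also characterises the cartesian virtual equipments that come from elementary cartesian fibrations, and Corollary C specialises to (N2).

## 7. The two additional axioms are needed

Without composites, the Frobenius axiom no longer suffices, even for cartesian virtual equipments.

*(F1) cannot be omitted.* Take one object and one tight arrow. Take the real numbers $a\ge0$ as loose arrows, with a unique cell $(a_1,\dots,a_n)\Rightarrow b$ when $\sum a_i\ge b$. This is a cartesian virtual equipment with unit $0$ and product $\max$. Axioms (F2) and (F3) hold trivially. There is a cell $(1,1)\Rightarrow2$ but no cell $\max(1,1)\Rightarrow2$, so it does not come from a cartesian fibration.

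*(F3) cannot be omitted.* Over $\mathbf{FinSet}^{op}$, let $E(S)$ be the power set of $\{0,1\}^S$. Let $\mathbb X\subseteq\mathrm{Bil}(E)$ be full on the conjunctions of equations $x_s=y_t$ between a source variable and a target variable. These relations include the units and are closed under restriction and finite meets. So $\mathbb X$ is a cartesian virtual equipment, and it inherits (F1) and (F2) by fullness. For a singleton $I$, the category $\mathbb X(I,I)$ has two non-isomorphic objects, whereas $\mathbb X(I\times I,1)$ has only one object. Hence $\mathbb X$ does not come from any fibration.
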